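\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Axial Algebras of Monster Type with Infinite Miyamoto Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{no}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\mon}[1]{\mathcal{M}(#1)}
\DeclareMathOperator{\spn}{span}
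\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We study finite-dimensional complex primitive axial algebras of Monster type with infinite Miyamoto group, placing no bound on the number of generators. We show that the simple algebraic groups which arise as factors of the Zariski closure of the Miyamoto group are precisely the classical groups and $F_4$. We also classify the simple algebras with a connected axet and a reductive Miyamoto group. Besides the Jordan algebras and the split spin factor algebras, there are just four one-parameter families.
\end{abstract}

\section{Introduction}

Axial algebras were introduced by Hall, Rehren and Shpectorov \cite{HRS}, following Ivanov's axioms for the Griess algebra \cite{I}. They are commutative algebras generated by idempotents called axes. In an algebra of Monster type $(\al,\bt)$, each axis gives an automorphism of order at most two, and these automorphisms generate the Miyamoto group. The $2$-generated algebras are well understood; see \cite{Y,FM,FMM,FMS2,T}. For more generators, the main problem of the subject remains open: find the algebras, and find the groups which occur as their Miyamoto groups \cite{MSsurvey,MM}.

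We consider this problem for algebraic groups of positive dimension. Gorshkov, M\textsuperscript{c}Inroy, Mudziiri Shumba and Shpectorov \cite{GMMS} showed that in characteristic zero these can only appear when $\hf$ belongs to the fusion law. Examples come from Jordan algebras, from the split spin factor algebras of M\textsuperscript{c}Inroy and Shpectorov \cite{MSspin}, and from quotients of the Highwater algebra \cite{FMS1}. Commutative algebras for the other simple algebraic groups, including $E_8$, were built in \cite{CG,DV}, and it is natural to ask whether the Monster fusion law can reach these groups too. For the smaller fusion law of Jordan type $\hf$, continuous families of axes were studied by Gorshkov, Shpectorov and Staroletov \cite{GSS}, and Desmet \cite{D} used them to characterise Jordan algebras. We know of no earlier result of this kind for Monster type with more than two generators.

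Our starting point is the way Turner \cite{T} rules out large skew axets. He passes to a subaxet, uses the fact that $ab-\bt(a+b)$ is fixed by a dihedral group, and compares the $0$- and $\al$-eigenvectors which result. The underlying formulas go back to Sakuma \cite{S}; see also \cite{FMS2}. We apply this method to a one-parameter subaxet. There $ab-\bt(a+b)$ is killed by a derivation, and the resulting relations control the whole algebra.

Throughout, $(A,X)$ is a finite-dimensional primitive $\mon{\al,\bt}$-axial algebra over $\C$ with axet $X$, and $G$ is the Zariski closure of its Miyamoto group. We call $X$ \emph{connected} if it is connected in the usual topology of $A$. We call $A$ \emph{flat} if $\lm_a(b)=1$ for all $a,b\in X$, where $\lm_a$ is the projection map of $a$, and \emph{curved} otherwise.

Section 2 contains the definitions and the calculation on a one-parameter subaxet. It also attaches to each pseudo-composition algebra $P$ an algebra $U_\al(P)$ of dimension $\dim P+1$. We then separate two cases. In the curved case, treated in Section 3, we find an element which acts as a scalar, and split it off.

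\begin{thm}\label{curved}
Let $\bt=\hf$. Suppose that $X$ is connected and $A$ is curved. Then either $A$ is a Jordan algebra, or $\al\neq2$ and there is a pseudo-composition algebra $P$ such that $A\cong U_\al(P)$, or such that $\al=-1$ and $A\cong P$.
\end{thm}

In the flat case, treated in Section 4, the difficulty is the Highwater type $(2,\hf)$. Here we study $A$ as a module over the subalgebra generated by the subaxet.

\begin{thm}\label{flat}
Let $\bt=\hf$. Suppose that $X$ is connected and $A$ is flat. If $\al\neq2$, then the identity component of $G$ is unipotent. For any $\al$, if $G$ is reductive, then $A$ has an ideal of codimension one.
\end{thm}

Together these give a classification. The pseudo-composition algebras $P(n)$, of dimension $n+1\geq3$, and $P(\K)$, of dimensions $5$, $8$, $14$ and $26$, are described in Example \ref{examples}.

\begin{thm}\label{simple}
Suppose that $A$ is simple and $X$ is connected. If $G$ is reductive, or if $A$ is curved, then either
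\begin{enumerate}
\item[$1.$] $A$ is a Jordan algebra, or
\item[$2.$] $\bt=\hf$, $\al\neq2$ and, for some $P=P(n)$ or $P=P(\K)$,
\begin{enumerate}
\item[$i)$] $A\cong U_\al(P)$ if $\al\neq-1$, or
\item[$ii)$] $A\cong P$ if $\al=-1$.
\end{enumerate}
\end{enumerate}
Conversely, every algebra in $2$ is simple and curved, with a connected axet.
\end{thm}

The algebras $U_\al(P(n))$ are the split spin factor algebras. The four families $U_\al(P(\K))$ have dimensions $6$, $9$, $15$ and $27$, and the last is a deformation of the Albert algebra. In Section 5 we determine the groups. This needs no assumption on $A$, on $X$ or on the type.

\begin{thm}\label{groups}
If $\bt\neq\hf$, then $G$ is finite. If $\bt=\hf$, then every simple factor of the identity component of $G$ modulo its soluble radical is of classical type or of type $F_4$, and each of these types occurs for every $\al$. In particular, $G_2$, $E_6$, $E_7$ and $E_8$ do not occur.
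\end{thm}

Pseudo-composition algebras and the examples above are classical \cite{MO}. Gorshkov, Mamontov and Staroletov \cite{GMS} characterised pseudo-composition algebras by a fusion law, and Gubarev, Mashurov and Panasenko \cite{GMP} related the split spin factor algebras to cubic forms. The passage from $P$ to $U_\al(P)$ is a variant of the usual construction of a cubic Jordan algebra. Our contribution is to show that the Monster fusion law allows nothing else. We do not classify the algebras with a disconnected axet, or the flat algebras with a non-reductive group.

\section{Background}

All algebras are commutative and finite-dimensional over $\C$, and maps act on the left. More detail on axial algebras can be found in \cite{MSsurvey}.

\subsection{Axial Algebras}

For $x\in A$, let $L_x$ be multiplication by $x$ and let $A_\nu(x)$ be its $\nu$-eigenspace. Fix distinct $\al,\bt\notin\{0,1\}$.

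\begin{defn}
An \emph{axis} is a non-zero idempotent $a$ such that $A=\C a\oplus A_0(a)\oplus A_\al(a)\oplus A_\bt(a)$ and the eigenspaces multiply according to Table \ref{law}. If a set $X$ of axes generates $A$, then $(A,X)$ is a \emph{primitive $\mon{\al,\bt}$-axial algebra}, or an algebra of \emph{Monster type} $(\al,\bt)$.
\end{defn}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$\star$&$1$&$0$&$\al$&$\bt$\\ \hline\hline
$1$&$1$&&$\al$&$\bt$\\ \hline
$0$&&$0$&$\al$&$\bt$\\ \hline
$\al$&$\al$&$\al$&$1,0$&$\bt$\\ \hline
$\bt$&$\bt$&$\bt$&$\bt$&$1,0,\al$\\ \hline
\end{tabular}
\caption{The Monster fusion law.}\label{law}
\end{table}

We write $x=\lm_a(x)a+(x)_0+(x)_\al+(x)_\bt$ for the decomposition of $x$ with respect to $a$, and put $A_+=\C a\oplus A_0(a)\oplus A_\al(a)$. The \emph{Miyamoto involution} $\tau_a$ is the automorphism of $A$ which fixes $A_+$ and negates $A_\bt(a)$. Similarly, the map $\sigma$ which fixes $\C a\oplus A_0(a)$ and negates $A_\al(a)$ is an automorphism of $A_+$. If $u\in\C a\oplus A_0(a)$, then $L_u$ preserves each eigenspace of $a$ and so commutes with $L_a$. This is \emph{Seress's Lemma}. An axis has \emph{Jordan type} $\hf$ if its eigenvalues lie in $\{1,0,\hf\}$. Such an axis has Monster type $(\al,\hf)$ for every $\al$.

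A \emph{Frobenius form} is a non-zero symmetric bilinear form for which every $L_x$ is self-adjoint. It satisfies $(a,x)=\lm_a(x)(a,a)$ for each axis $a$, and the orthogonal complement of an ideal is an ideal.

\begin{lem}\label{simplicity}
Suppose that $A$ has a non-degenerate Frobenius form and is generated by a set $X$ of axes which is irreducible in the Zariski topology. Then $A$ is simple.
\end{lem}
\begin{proof}
Let $I\neq0$ be an ideal. Then $I^\perp$ is a proper ideal, so $X\setminus I^\perp$ is non-empty, and hence dense in $X$. If $a\in X\setminus I^\perp$, then $\lm_a(x)\neq0$ for some $x\in I$, and so $a\in I$. Thus $X\subseteq I$.
\end{proof}

\subsection{Axets}

The \emph{Miyamoto group} of $(A,X)$ is generated by the $\tau_a$ with $a\in X$. We always take $X$ to be invariant under this group and call it the \emph{axet} \cite{MSaxet}. Since $a\in X\cap\tau_aX$, closing up a connected set of axes in this way leaves it connected.

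Let $H$ be the identity component of $G$, and let $\fg$ be its Lie algebra, which consists of derivations of $A$. Fix $a\in X$. Then $\fg=\fk\oplus\fp$, where $\fk$ commutes and $\fp$ anticommutes with $\tau_a$. We put $T=\fp a$ and $\gm=1-2\al$.

\begin{lem}\label{der}
If $\bt\neq\hf$, then $G$ is finite. If $\bt=\hf$, then $\fk a=0$, $T\subseteq A_{1/2}(a)$, and each $w\in T$ equals $D_wa$ for a unique $D_w\in\fp$. Further, for $u\in A_0(a)$, $v\in A_\al(a)$ and $y\in A_{1/2}(a)$,
\begin{equation}\label{Dw}
D_wu=-2uw,\qquad D_wv=-\tfrac2\gm vw,\qquad D_wy=-2\lm_a(wy)a+2(wy)_0+\tfrac2\gm(wy)_\al.
\end{equation}
\end{lem}
\begin{proof}
For a derivation $D$, we have $Da=2a(Da)$ and $[D,L_a]=L_{Da}$. So $Da\in A_{1/2}(a)$, and if $Da=0$, then $D$ commutes with $\tau_a$. Hence $D\mapsto Da$ embeds $\fp$ into $A_\bt(a)\cap A_{1/2}(a)$ and maps $\fk$ into $A_+\cap A_{1/2}(a)$.

If $\bt\neq\hf$, then $\fp=0$ for every $a\in X$, so the Miyamoto group centralises $H$. Its centre therefore has finite index, and its derived subgroup is finite by Schur's theorem. Being generated by involutions, it has finite exponent. So does $G$, which is therefore finite.

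If $\bt=\hf$, then $D_w$ maps $A_+$ into $A_{1/2}(a)$ and $A_{1/2}(a)$ into $A_+$. Applying $[D_w,L_a]=L_w$ to $u$, $v$ and $y$ gives \eqref{Dw}.
\end{proof}

\begin{lem}\label{orbit}
Let $\bt=\hf$ and let $X$ be connected. Then $X$ and $\{e^Da\mid D\in\fp\}$ are Zariski dense subsets of the orbit $Ha$, whose tangent space at $a$ is $T$.
\end{lem}
\begin{proof}
The map $\tau_b$ is a fixed polynomial in $L_b$. So if $b\in X$ is close to $a$, then $\tau_b\tau_a=e^{2D}$ for a small $D\in\fg$. As $\tau_a$ inverts this element, $D\in\fp$. The axis $b'=e^{-D}b$ has $\tau_{b'}=\tau_a$, so $b'\in A_+$. Now $(L_{a+b'}-1)(b'-a)=0$, and on $A_+$ the map $L_{a+b'}-1$ is close to the invertible map $2L_a-1$. Thus $b'=a$ and $b\in Ha$. So every $H$-orbit meets $X$ in an open set, and $X\subseteq Ha$. The Miyamoto group meets $H$ in a dense subgroup, so $X$ is dense in $Ha$. Finally, the tangent space is $\fg a=T$, so the elements $e^Da$ fill a neighbourhood of $a$ in the irreducible variety $Ha$.
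\end{proof}

In this situation we replace $X$ by $Ha$. This changes neither $G$ nor flatness.

We shall need three standard facts about an involution $\tau$ of a connected complex algebraic group $L$. Here $\fl=\fl_+\oplus\fl_-$ is the eigenspace decomposition of its Lie algebra, and $K$ is the connected subgroup with Lie algebra $\fl_+$. A \emph{Cartan subspace} $\fa$ is a maximal abelian subspace of $\fl_-$ consisting of semisimple elements.
\begin{enumerate}
\item[L1.] The unipotent radical of $L$ has a $\tau$-invariant reductive complement \cite{Mos}.
\item[L2.] If $L$ is reductive, then the union of the $K$-conjugates of $\fa$ is dense in $\fl_-$ \cite{KR}.
\item[L3.] Suppose that $\fl$ is semisimple, has no proper non-zero $\tau$-invariant ideal, and $\fl_-\neq0$. Then the normaliser of $\fa$ in $K$ acts irreducibly on $\fa$. If $\dim\fa=1$, then $\fl$ is $\mathfrak{so}_n$, $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$ or $\mathfrak{f}_4$ \cite[Chapters VII and X]{He}.
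\end{enumerate}

\subsection{Pseudo-Composition Algebras}

A \emph{pseudo-composition algebra} is an algebra $P$ with a Frobenius form $\form{\,,}$ such that $(xx)x=\form{x,x}x$ for all $x\in P$. Equivalently, the symmetric trilinear map
\[
F(x,y,y')=x(yy')+y(xy')+y'(xy)-\form{y,y'}x-\form{x,y'}y-\form{x,y}y'
\]
is zero. Let $e\neq0$ be an idempotent of $P$. Then $\form{e,e}=1$, and $F(e,e,y)=0$ says that $2L_e^2+L_e-1$ vanishes on $e^\perp$. So $P=\C e\oplus P_{-1}\oplus P_{1/2}$. For $v,v'\in P_{-1}$ and $w,w'\in P_{1/2}$, the equations $F(e,v,v')=F(e,v,w)=F(e,w,w')=0$ give
\begin{equation}\label{peirce}
vv'=-\form{v,v'}e,\qquad vw\in P_{1/2},\qquad ww'\in\hf\form{w,w'}e+P_{-1}.
\end{equation}
Thus $e$ is an axis of Monster type $(-1,\hf)$.

\begin{defn}
Let $\al\neq1,\hf$, where we allow $\al=0$, and put $\theta=\frac{1+\al}{3}$. The algebra $U_\al(P)$ is the space $\C z\oplus P$ with the product
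\[
z\cdot z=\theta z,\qquad z\cdot x=\theta x,\qquad x\cdot y=(1-2\theta)xy+(1-\theta)\form{x,y}z\qquad(x,y\in P).
\]
\end{defn}

It has a Frobenius form given by $(z,z)=\theta$, $(z,x)=0$ and $(x,y)=(1-\theta)\form{x,y}$.

\begin{lem}\label{U}
The element $a=z+e$ is an axis of $U_\al(P)$, of Monster type $(\al,\hf)$ if $\al\neq0$ and of Jordan type $\hf$ if $\al=0$.
\end{lem}
\begin{proof}
Put $u=z-\theta a$. Then $a\cdot a=a$, $a\cdot u=0$ and $u\cdot u=\theta u$. The element $a$ acts as $3\theta-1=\al$ on $P_{-1}$ and as $\hf$ on $P_{1/2}$, and so $u$ acts as a scalar on each. The remaining fusion rules follow from \eqref{peirce}. For $\al=0$ we also need $v\cdot v'\in\C u$, and indeed $v\cdot v'=\form{v,v'}u$ in this case.
\end{proof}

\begin{exmp}\label{examples}
Each of the following has a non-degenerate form. It is spanned by a set $Y$ of idempotents which is an orbit of a connected group of automorphisms.
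\begin{enumerate}
\item Let $V$ be a non-degenerate quadratic space of dimension $n\geq2$. Let $P(n)$ be the orthogonal sum $\C p\oplus V$, with $\form{p,p}=1$, $p^2=p$, $px=-x$ and $xy=-\form{x,y}p$ for $x,y\in V$. Here $Y=\{x-\hf p\mid x\in V,\ \form{x,x}=\frac34\}$. For $\al\neq-1$, the idempotents $z+p$ and $\theta^{-1}z-z-p$ of $U_\al(P(n))$ act on $V$ as $\al$ and $1-\al$, and we obtain the split spin factor algebra of \cite{MSspin}.
\item Let $\K$ be the complex composition algebra of dimension $1$, $2$, $4$ or $8$, and let $(J,\circ)$ be the Jordan algebra of Hermitian $3\times3$ matrices over $\K$. Let $P(\K)$ consist of the matrices of trace zero, with $xy=3\,x\circ y-\tr(x\circ y)1$ and $\form{x,y}=\frac32\tr(x\circ y)$. The defining identity is the Cayley--Hamilton theorem. Here $Y$ consists of the elements $c-\frac13\cdot1$ with $c$ a primitive idempotent of $J$.
\end{enumerate}
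\end{exmp}

\subsection{The Foundations}\label{found}

Let $\bt=\hf$, so that $\gm\neq0$. We do not assume that $X$ is connected. Fix $0\neq D\in\fp$ and put $w=Da$, $E=D^2$ and $a_t=e^{tD}a$ for $t\in\C$. Then $\tau_{a_t}=e^{2tD}\tau_a$ sends $a_r$ to $a_{2t-r}$, so the $a_t$ form a subaxet of $Ha$. For $n\geq1$, write
\[
c_n=E^na=g_na+u_n+v_n,\qquad s_n=ac_n-\hf c_n=\hf(g_na-u_n-\gm v_n),
\]
where $g_n\in\C$, $u_n\in A_0(a)$ and $v_n\in A_\al(a)$. Note that
\begin{equation}\label{vn}
\al v_n=\hf c_n+s_n-g_na,\qquad \al\,\sigma c_n=(\al-1)c_n-2s_n+2g_na,\qquad \sigma s_n=s_n+\gm v_n.
\end{equation}

\begin{lem}\label{inv}
We have $Ds_n=0$. For $i,j\geq1$, the product $(D^ia)(D^ja)$ equals $(-1)^is_{(i+j)/2}$ if $i+j$ is even, and is zero otherwise. For $i\geq1$,
\begin{equation}\label{as}
as_n=(1-\al)g_na-\tfrac\gm4c_n-\tfrac\gm2s_n,\qquad (D^ia)s_n=(1-\al)g_nD^ia-\tfrac\gm4D^{i+2n}a.
\end{equation}
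\end{lem}
\begin{proof}
Let $s(t)=aa_t-\hf(a+a_t)$. It has no $\hf$-component with respect to $a$ or $a_t$, so it is fixed by $\tau_{a_t}\tau_a=e^{2tD}$. Hence $Ds(t)=0$ for small $t$, and so for all $t$. The $2n$-th derivative of $s(t)$ at $0$ is $s_n$, and the odd derivatives there are zero. Applying $e^{rD}$ to $s(t-r)$ gives $a_ra_t=s(t-r)+\hf(a_r+a_t)$, and differentiating this gives the second claim. Finally, $as_n=\hf(g_na-\gm\al v_n)$. Using \eqref{vn}, we get the first equation in \eqref{as}, and applying $D^i$ gives the second.
\end{proof}

\begin{lem}\label{rel}
For $m,n\geq1$, we have
\begin{align}
(2-\al)v_{m+n}&=2(g_mv_n+g_nv_m),\label{R1}\\
(2-\al)(E^{m+n}-2g_mE^n-2g_nE^m)w&=2(\al g_{m+n}-4g_mg_n)w.\label{R2}
\end{align}
\end{lem}
\begin{proof}
By \eqref{vn} and Lemma \ref{inv},
\[
\al\,c_m(\sigma c_n)=(\al-1)s_{m+n}-2(1-\al)g_nc_m+\tfrac\gm2c_{m+n}+2g_nac_m.
\]
Its $\al$-component is $\frac\gm2(2-\al)v_{m+n}-2\gm g_nv_m$. Since $c_m(\sigma c_n)+c_n(\sigma c_m)$ is fixed by $\sigma$, it has no $\al$-component. This gives \eqref{R1}.

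Next, $(\sigma c_m)(\sigma c_n)=\sigma s_{m+n}$. We expand both sides modulo $\ker D$, which contains every $s_i$ and $s_is_j$. With $y=g_mc_n+g_nc_m$,
\begin{align*}
\al^2(\sigma c_m)(\sigma c_n)&\equiv2(1-\al)\big((1-\al)y-\tfrac\gm2c_{m+n}\big)-(1-\al)y+\big(\gm y-8(1-\al)g_mg_na\big)+4g_mg_na\\
&=\gm\big((2-\al)y-(1-\al)c_{m+n}-4g_mg_na\big),\\
\al^2\sigma s_{m+n}&\equiv\gm\al\big(\hf c_{m+n}-g_{m+n}a\big).
\end{align*}
So $(2-\al)(c_{m+n}-2y)\equiv2(\al g_{m+n}-4g_mg_n)a$, and applying $D$ gives \eqref{R2}.
\end{proof}

The cases below correspond to algebras in Yabe's list \cite{Y}, but we do not use that classification.

\begin{prop}\label{line}
The following hold.
\begin{enumerate}
\item[$1.$] If $v_1=0$, then $Ew=2g_1w$.
\item[$2.$] If $g_1=0$, then $g_n=0$ for all $n$. If also $\al\neq2$, then $D^5a=0$.
\item[$3.$] If $g_1\neq0$ and $v_1\neq0$, then $\al\neq2$ and $Ew=\frac{4g_1}{2-\al}w$.
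\end{enumerate}
\end{prop}
\begin{proof}
If $v_1=0$, then $c_1=2g_1a-2s_1$, and applying $D$ gives 1. If $\al=2$, then \eqref{R1} gives $g_1v_1=0$ and \eqref{R2} gives $g_{n+1}=2g_1g_n$, as required.

So let $\al\neq2$, and put $k=\frac4{2-\al}$ and $\mu=\frac k2(\al g_2-4g_1^2)$. Taking $(m,n)=(1,1)$ and $(1,2)$ in \eqref{R2}, we get
\begin{equation}\label{E2}
E^2w=4g_1Ew+\mu w,\qquad E^3w-2g_1E^2w-2g_2Ew\in\C w.
\end{equation}
Substituting the first into the second shows that $(8g_1^2+\mu-2g_2)Ew\in\C w$. This coefficient equals $k(1-\al)(2g_1^2-g_2)$. Hence either $g_2=2g_1^2$, or $Ew=\kappa w$ for some $\kappa$, in which case $c_2=\kappa c_1$ and $g_2=\kappa g_1$.

If $g_1=0$, then $g_2=0$ in both cases. So $E^2w=0$, which proves 2.

Suppose that $g_1\neq0$ and $v_1\neq0$. By \eqref{R1}, $v_2=kg_1v_1$ and $v_3=\frac k2(kg_1^2+g_2)v_1$. Applying $D$ to \eqref{E2} gives $c_3=4g_1c_2+\mu c_1$. Comparing $\al$-components, we get $(1-\al)g_2=(4-k)g_1^2$, that is, $g_2=kg_1^2$. As $\al\neq0$, we have $k\neq2$. So $Ew=\kappa w$ with $\kappa=kg_1$.
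\end{proof}

\section{The Curved Case}

In this section $\bt=\hf$ and $X=Ha$. We let $D$ vary over $\fp$, so that the relations above become polynomial identities on $T$.

\begin{no}
Let $V=\spn X$. It is $\fg$-invariant. For $w,w'\in T$, write
\[
ww'=q(w,w')a+u(w,w')+v(w,w')
\]
with $u(w,w')\in A_0(a)$ and $v(w,w')\in A_\al(a)$. We shorten $q(w,w)$ to $q(w)$, and similarly for $u$ and $v$.
\end{no}

By \eqref{Dw}, for $D=D_w$ we have
\begin{equation}\label{c1}
c_1=D_ww=-2q(w)a+2u(w)+\tfrac2\gm v(w).
\end{equation}
So Proposition \ref{line} and Lemma \ref{orbit} show that $A$ is flat if and only if $q=0$. We first deal with $v=0$. The next lemma is a form of Desmet's theorem \cite{D}, which has a short proof in our setting.

\begin{lem}\label{jordan}
Let $J$ be an algebra spanned by an orbit of axes of Jordan type $\hf$ under a connected algebraic group of automorphisms. If the tangent space to the orbit at each point $b$ is $J_{1/2}(b)$, then $J$ is a Jordan algebra.
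\end{lem}
\begin{proof}
We must show that $\Theta(x,y,y')=[L_{xy},L_{y'}]+[L_{yy'},L_x]+[L_{xy'},L_y]$ is zero. For $y\in J_\nu(b)$, we have $\Theta(b,b,y)=(1-2\nu)[L_b,L_y]$. This vanishes for $\nu=\hf$, and by Seress's Lemma for the other $\nu$. So $\Theta(b,b,J)=0$. Differentiating along the orbit gives $\Theta(b,J_{1/2}(b),J)=0$. For $y,y'\in J_0(b)$, we have $\Theta(b,y,y')=[L_{yy'},L_b]=0$. Hence $\Theta(b,J,J)=0$, and the axes $b$ span $J$.
\end{proof}

\begin{prop}\label{v0}
If $v=0$, then $A$ is a Jordan algebra, whether or not it is flat.
\end{prop}
\begin{proof}
By Proposition \ref{line}, $e^{D_w}a$ lies in the span of $a$, $w$ and $u(w)$. By density, $X\subseteq\C a\oplus A_0(a)\oplus T$. Hence $aX\subseteq\C a+T\subseteq V$. As $H$ is transitive on $X$, the space $V$ is a subalgebra. So $A=V$, $A_\al(a)=0$ and $A_{1/2}(a)=T$, and Lemma \ref{jordan} applies.
\end{proof}

For the rest of the section, assume that $q\neq0$ and $v\neq0$. Then part 3 of Proposition \ref{line} applies on a dense subset of $T$. So $\al\neq2$ and $D_w^2w=-\frac{8}{2-\al}q(w)w$ for all $w\in T$. Recall that $\theta=\frac{1+\al}3$, and note that $\theta\neq1,\hf$.

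\begin{lem}\label{const}
There is $u_*\in A_0(a)$ such that $u(w)=q(w)u_*$ and $u_*w=\frac{\theta}{2(1-\theta)}w$ for all $w\in T$.
\end{lem}
\begin{proof}
By Lemma \ref{inv}, $D_w(w^2)=0$. Using \eqref{Dw} to expand this and $D_w^2w$, we get
\begin{align*}
q(w)w-2u(w)w-\tfrac2\gm v(w)w&=0,\\
-2q(w)w-4u(w)w-\tfrac4{\gm^2}v(w)w&=-\tfrac8{2-\al}q(w)w.
\end{align*}
Since $\gm\neq1$, these have the unique solution
\begin{equation}\label{uw}
u(w)w=\tfrac{1+\al}{2(2-\al)}q(w)w,\qquad v(w)w=\tfrac{\gm^2}{2(2-\al)}q(w)w.
\end{equation}

Now let $y\in A_\al(a)$ and $w,w'\in T$. By \eqref{Dw}, the $0$-component of the equation $D_w(yw')=(D_wy)w'+y(D_ww')$ is
\[
\gm\big((yw')w\big)_0+\big((yw)w'\big)_0=\big(y\,v(w,w')\big)_0.
\]
The right side is symmetric in $w$ and $w'$, and $\gm\neq1$. So the two products on the left have equal $0$-components. Taking $y=v(w)$ and using \eqref{uw}, we obtain
\begin{equation}\label{vv}
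\big(v(w)\,v(w,w')\big)_0=\delta\,q(w)\,u(w,w'),\qquad\text{where }\delta=\tfrac{(1-\al)\gm^2}{2-\al}\neq0.
\end{equation}
In particular, $(v(w)^2)_0=\delta q(w)u(w)$. Differentiating this in the direction $w'$ gives
\[
2\big(v(w)\,v(w,w')\big)_0=\delta\big(q(w,w')u(w)+q(w)u(w,w')\big).
\]
Comparing with \eqref{vv}, we have $q(w)u(w,w')=q(w,w')u(w)$. So the rational map $u/q$ has zero derivative, and it equals a constant $u_*$. The last claim follows from \eqref{uw}.
\end{proof}

\begin{lem}\label{z}
The element $z=(1-\theta)u_*+\theta a$ is fixed by $H$, and $zx=\theta x$ for all $x\in A$. Further, $A=V+\C z$, $A_0(a)=\C u_*$ and $A_{1/2}(a)=T$.
\end{lem}
\begin{proof}
By \eqref{Dw} and Lemma \ref{const}, $D_wz=-2(1-\theta)u_*w+\theta w=0$. The stabiliser of $a$ in $H$ preserves $T$, so it fixes $u_*$. Thus $\fg z=0$ and $H$ fixes $z$.

As $za=\theta a$, it follows that $L_z=\theta$ on $V$. By Seress's Lemma, $L_z=\theta$ on the components of elements of $V$ with respect to $a$. By \eqref{c1}, $u_*$ is such a component. Hence $L_z=\theta$ on $V+\C z$.

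Let $A'$ be the span of $a$, $u_*$, $T$ and all $v(w)$. By \eqref{c1}, $A'\subseteq V+\C z$. Conversely, $e^{D_w}a$ lies in the span of $a$, $w$ and $D_ww$, so $X\subseteq A'$ by density. Thus $A'=V+\C z$. This space is invariant under $L_a$, $H$ and $L_z$. It is therefore a subalgebra containing $X$, and so $A'=A$.
\end{proof}

\begin{prop}\label{pc}
There is a pseudo-composition algebra $P$ such that $A\cong U_\al(P)$, or $\al=-1$ and $A=P$. The group $H$ acts on $P$, preserving the product and the form. Moreover, $P$ is spanned by the orbit $Y=He$ of an idempotent $e$ with $P_{-1}(e)\neq0$, and $P_{1/2}(e)=T$ is the tangent space to $Y$ at $e$.
\end{prop}
\begin{proof}
Suppose first that $u_*\neq0$. Define a linear map $\ep\colon A\to\C$ by $\ep(a)=\ep(u_*)=1$ and $\ep(A_\al(a)+T)=0$. By \eqref{Dw} and Lemma \ref{const}, $\ep(\fp A)=0$. Also $\ep(\fk A)=0$, so $\ep$ is $H$-invariant. The eigenspaces of $a$ are orthogonal for the form $(x,y)=\ep(xy)$. So $L_a$ is self-adjoint, and hence so is $L_b$ for each $b\in X$. By Lemma \ref{z}, this is a Frobenius form.

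Let $P=\ker\ep$. Since $\ep(z)=1$, we can define a product $*$ and a form on $P$ by
\[
xy=(1-2\theta)\,x*y+(1-\theta)\form{x,y}z.
\]
Then $(1-\theta)\form{x,y}=(x,y)$ and $(z,P)=0$, so $\form{\,,}$ associates with $*$. Put $e=a-z\in P$. Then $e*e=e$ and $\form{e,e}=1$, and $Y=X-z$ spans $P$. Under $*$, the element $e$ acts as $-1$ on $A_\al(a)$ and as $\hf$ on $T$. By the fusion law, $A_\al(a)*A_\al(a)\subseteq\C e$.

Suppose next that $u_*=0$. Then $\theta=0$ by Lemma \ref{const}, so $\al=-1$ and $A=V$. We take $P=A$ and $e=a$. The involution $\tau_{a_{t/2}}$ swaps $a$ and $a_t$. By density and transitivity, $\lm_b(b')=\lm_{b'}(b)$ for all $b,b'\in X$. So there is a well-defined symmetric $G$-invariant form on $P$ with $\form{b,x}=\lm_b(x)$ for $b\in X$. The eigenspaces of $a$ are orthogonal, as $\tau_a$ preserves the form. As before, it is a Frobenius form.

In both cases, writing the product of $P$ as juxtaposition again, we have $P=\C e\oplus P_{-1}\oplus T$ and $P_{-1}P_{-1}\subseteq\C e$. It remains to show that $F=0$; compare \cite{GMS}. The eigenvalues of $e$ give $F(e,e,P)=0$, and the same holds at each point of $Y$. Differentiating along $Y$ gives $F(e,T,P)=0$. For $y,y'\in P_{-1}$, we have $yy'=\form{yy',e}e=-\form{y,y'}e$, and so $F(e,y,y')=-yy'-\form{y,y'}e=0$. Thus $F(e,P,P)=0$, and $Y$ spans $P$.
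\end{proof}

\begin{proof}[Proof of Theorem \ref{curved}]
As $A$ is curved, $q\neq0$. Apply Proposition \ref{v0} if $v=0$, and Proposition \ref{pc} otherwise.
\end{proof}

To list the simple algebras, we need the following case of the theory in \cite{MO}. We deduce it from the classification of simple Jordan algebras \cite[Chapter V]{J}.

\begin{prop}\label{list}
If the form on $P$ in Proposition \ref{pc} is non-degenerate, then $P$ is isomorphic to some $P(n)$ or $P(\K)$.
\end{prop}
\begin{proof}
Let $J=U_0(P)$. It has identity $3z$ and a non-degenerate Frobenius form.

Suppose that $z+Y$ spans $J$. By Lemmas \ref{U}, \ref{jordan} and \ref{simplicity}, $J$ is a simple Jordan algebra. For $x\in P$, we have $x\cdot(x\cdot x)=\frac13\form{x,x}x+\frac29\form{x,xx}z$, so $J$ has degree at most $3$. The $0$-eigenspace of the primitive idempotent $z+e$ has dimension $1+\dim P_{-1}\geq2$, so the degree is exactly $3$. Hence $J$ is the algebra of Hermitian $3\times3$ matrices over some $\K$. The trace and the coefficient of $z$ agree on $z+Y$, and so on $J$. Thus $P\cong P(\K)$.

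Otherwise, some non-zero linear functional on $P$ is constant on $Y$. So there is $p\in P$ with $\form{p,y}=-\hf$ for all $y\in Y$. It is fixed by $H$ and orthogonal to $T$, so $p=v_*-\hf e$ with $v_*\in P_{-1}$. Let $0\neq w\in T$. Applying \eqref{Dw} in $P$, where $\gm=3$, we get $0=D_wp=-\frac23v_*w-\hf w$. So $v_*w=-\frac34w$ and $pw=-w$. Then $F(v_*,v_*,w)=0$ and \eqref{peirce} give $\form{v_*,v_*}=\frac34$, and hence $p^2=p$.

A functional which kills every tangent space of $Y$ is constant on $Y$. So these tangent spaces span $p^\perp$, and $p$ acts on $p^\perp$ as $-1$. Applying \eqref{peirce} to the idempotent $p$, we get $P\cong P(n)$ with $n=\dim P-1\geq2$.
\end{proof}

\section{The Flat Case}

For $\al=2$, Proposition \ref{line} does not bound the number of eigenvalues of $D$ which appear in $a$. We attach an idempotent to each of them and show that it cannot be deformed inside $A_0(a)$.

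Until the end of Proposition \ref{rigid}, let $(\al,\bt)=(2,\hf)$, with no assumption on $X$. Let $0\neq D\in\fp$ be semisimple with $g_1=0$, and use the notation of Section \ref{found}. Then $\gm=-3$ and every $g_n$ is zero. Equations \eqref{vn} and \eqref{as} give
\[
u_n=\tfrac34c_n-\hf s_n,\qquad \sigma c_n=\hf c_n-s_n,\qquad \sigma s_n=-\tfrac34c_n-\hf s_n,\qquad c_ms_n=\tfrac34c_{m+n}.
\]
Expanding $(\sigma c_m)(\sigma c_n)=\sigma s_{m+n}$, we find $s_ms_n=-\frac34s_{m+n}$, and therefore $u_mu_n=-\frac34u_{m+n}$. Let $C'$ be the span of all $D^ia$ and $s_i$ with $i\geq1$. By these equations and Lemma \ref{inv}, $C=\C a\oplus C'$ is a subalgebra, $C'$ is an ideal of $C$, and $\lm_a(C')=0$.

Write $a=\sum a^\chi$ with $Da^\chi=\chi a^\chi$, so that $a^{-\chi}=\tau_aa^\chi$. Let $\Phi$ contain one number from each pair $\pm\chi\neq0$ with $a^\chi\neq0$. Since $s_n=ac_n-\hf c_n$ lies in $\ker D$, we have
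\[
c_n=\sum_{\chi\in\Phi}\chi^{2n}(a^\chi+a^{-\chi}),\qquad s_n=2\sum_{\chi\in\Phi}\chi^{2n}a^\chi a^{-\chi},\qquad u_n=-\tfrac34\sum_{\chi\in\Phi}\chi^{2n}f_\chi,
\]
where
\begin{equation}\label{f}
f_\chi=\tfrac43a^\chi a^{-\chi}-a^\chi-a^{-\chi}.
\end{equation}
The sequences $(\nu^n)_{n\geq1}$ for distinct $\nu\neq0$ are linearly independent. So the $f_\chi$ are pairwise orthogonal idempotents, and they span $C\cap A_0(a)$.

Let $W=A/C$. It admits the actions of $D$, $\tau_a$ and multiplication by $C$. By primitivity, $W=W_2\oplus W_0\oplus W_{1/2}$ under $L_a$. Put $M=L_a-\hf$. On $W_+=W_2\oplus W_0$, write
\[
M=\begin{pmatrix}\frac32&0\\0&-\frac12\end{pmatrix},\qquad E=\begin{pmatrix}B&Q\\R&N\end{pmatrix}.
\]
The operator $L_{c_n}$ is obtained from $M$ by taking the commutator with $D$ a total of $2n$ times. As $M$ kills $W_{1/2}$, the terms with odd powers of $D$ vanish on $W_+$, and there
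\begin{equation}\label{Lc}
L_{c_n}=\sum_{i=0}^n\binom{2n}{2i}E^{n-i}ME^i.
\end{equation}

\begin{lem}\label{blocks}
We have $QN=3BQ$, $NR=3RB$, $QRQ=3B^2Q$ and $RQR=3RB^2$.
\end{lem}
\begin{proof}
On $W_+$ we have $L_{s_n}=\hf L_{c_n}-\sigma L_{c_n}\sigma$. So $L_{s_n}$ is obtained from $L_{c_n}$ by multiplying the diagonal blocks by $-\hf$ and the other two by $\frac32$. As $Ds_n=0$, it commutes with $E$. By \eqref{Lc},
\[
L_{c_1}=\begin{pmatrix}3B&Q\\R&-N\end{pmatrix},\qquad -2L_{s_1}=\begin{pmatrix}3B&-3Q\\-3R&-N\end{pmatrix}.
\]
The off-diagonal blocks of $[-2L_{s_1},E]$ are $6BQ-2QN$ and $2NR-6RB$. This gives the first two relations. Using them,
\begin{equation}\label{EME}
E^2=\begin{pmatrix}B^2+QR&4BQ\\4RB&RQ+N^2\end{pmatrix},\qquad 2EME=\begin{pmatrix}3B^2-QR&0\\0&3RQ-N^2\end{pmatrix}.
\end{equation}
Hence
\[
L_{c_2}=\begin{pmatrix}12B^2&4BQ\\4RB&8RQ-4N^2\end{pmatrix},\qquad L_{s_2}=\begin{pmatrix}-6B^2&6BQ\\6RB&2N^2-4RQ\end{pmatrix}.
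\]
The off-diagonal blocks of $[L_{s_2},E]$ are $4QRQ-12B^2Q$ and $12RB^2-4RQR$.
\end{proof}

\begin{prop}\label{rigid}
For $\chi\in\Phi$, the eigenvalues of $L_{f_\chi}$ on $A_0(a)$ lie in $\{0,\frac13,1\}$. Consequently, $\fk f_\chi=0$.
\end{prop}
\begin{proof}
On $C\cap A_0(a)$, the eigenvalues lie in $\{0,1\}$. On $W_0$, the operator $L_{u_n}$ is the lower right block of $L_{c_n}$. By \eqref{Lc}, it is enough to work on a composition factor of $W_+$ as a module for the associative algebra generated by $E$ and $M$.

By Lemma \ref{blocks}, the operator $\operatorname{diag}(3B,N)$ commutes with $E$ and $M$. So $B=\kappa$ and $N=3\kappa$ on the factor, for some $\kappa\in\C$. By Lemma \ref{blocks} and \eqref{EME}, the product of $EME$ with $\left(\begin{smallmatrix}0&Q\\R&0\end{smallmatrix}\right)$ in either order is zero. So $EME$ commutes with $E$ and $M$ on the factor, and is a scalar there. Hence either $Q=R=0$ or $EME=0$.

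If $Q=R=0$, then \eqref{Lc} shows that $L_{u_n}=-\frac14(12\kappa)^n$ on the $0$-eigenspace. If $EME=0$, then $E^2=4\kappa E$ by \eqref{EME}. So $L_{c_n}=(4\kappa)^{n-1}L_{c_1}$, and $L_{u_n}=-\frac34(4\kappa)^n$ on the $0$-eigenspace. Comparing with $u_n=-\frac34\sum\chi^{2n}f_\chi$, we see that each $f_\chi$ acts as $0$ or $\frac13$ in the first case, and as $0$ or $1$ in the second.

Finally, if $D'\in\fk$, then $D'f_\chi\in A_0(a)$ and $f_\chi(D'f_\chi)=\hf D'f_\chi$. So $D'f_\chi=0$.
\end{proof}

Given a Cartan subspace $\fa$, we call $D\in\fa$ \emph{generic} if the distinct weights of $\fa$ on $A$, together with zero, take distinct values on $D$. The $a^\chi$ are then the weight components of $a$, and we regard each $\chi$ as a weight of $\fa$.

\begin{proof}[Proof of Theorem \ref{flat}]
As $A$ is flat, $g_1=0$ for every $D\in\fp$.

Suppose that $\al\neq2$. Then $D^5a=0$ for all $D\in\fp$ by Proposition \ref{line}, so $\fp$ has no non-zero semisimple element. By L1 and L2, $\fp$ lies in the Lie algebra of the unipotent radical $H_u$ of $H$. Hence $\tau_b\tau_a\in H_u$ for $b=e^Da$, and so for all $b\in X$ by density. Thus $H=H_u$. If $G$ is reductive, then $H=1$, $X=\{a\}$ and $A=\C$.

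Now let $\al=2$ and let $G$ be reductive. We may assume that $\fp\neq0$. Choose a generic $D$ in a Cartan subspace $\fa\subseteq\fp$. Let $S=\exp\fa$ and let $K$ be the connected subgroup with Lie algebra $\fk$. By \eqref{f}, $C'$ is spanned by the $S$-images of the $f_\chi$. It contains $sa-a$ for all $s\in S$. Let $I\supseteq C'$ be the span of the $H$-images of the $f_\chi$.

By Proposition \ref{rigid}, $K$ fixes $a$ and each $f_\chi$. So for $h=ksk'\in KSK$ and $\chi,\psi\in\Phi$, the elements
\[
ha-a=k(sa-a),\qquad a(hf_\psi)=k\big(a(sf_\psi)\big),\qquad f_\chi(hf_\psi)=k\big(f_\chi(sf_\psi)\big)
\]
lie in $kC'\subseteq I$, and $\lm_a(hf_\psi)=0$. The set $(\exp\fp)K$ contains a neighbourhood of the identity in $H$, so $KSK$ is Zariski dense in $H$ by L2. These conclusions therefore hold for all $h\in H$. Hence $\C a\oplus I$ is a subalgebra which contains $X$ and has $I$ as an ideal. It must equal $A$.
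\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Suppose that $\bt\neq\hf$. Then $G$ is finite, so $\tau_b$ is constant on the connected set $X$. Hence $\tau_a$ fixes $X$ pointwise, and $A_\bt(a)=0$ for all $a\in X$. If $\al\neq\hf$, then $2L_a-1$ is invertible, so $a$ is an isolated idempotent and $A=\C$. If $\al=\hf$, then the axes have Jordan type $\hf$. We may then regard $A$ as an algebra of type $(\frac14,\hf)$ with a connected axet, and Proposition \ref{v0} shows that it is a Jordan algebra.

Now let $\bt=\hf$. If $A$ is flat, then $G$ is reductive, and $A=\C$ by Theorem \ref{flat}. If $A$ is curved and not a Jordan algebra, then Proposition \ref{pc} applies. For $\al=-1$, the element $z$ spans an ideal of $U_\al(P)$, so $A=P$. In all cases, the Frobenius form on the simple algebra $A$ is non-degenerate. So the form on $P$ is non-degenerate, and Proposition \ref{list} gives the list.

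Conversely, let $P$ and $Y$ be as in Example \ref{examples}, and let $\al\neq-1,2$. The subalgebra of $U_\al(P)$ generated by $z+Y$ contains $a=z+e$ and the tangent space $P_{1/2}(e)$. For $w\in P_{1/2}(e)$, \eqref{peirce} gives $(w\cdot w)_0=\hf\form{w,w}(z-\theta a)$. So the subalgebra contains $z$, and it is all of $U_\al(P)$. By Lemma \ref{simplicity}, both $U_\al(P)$ and $P$ are simple. If either were flat, then $\form{y,y'}=1$ for all $y,y'\in Y$, and the form on $P$ would have rank one.
\end{proof}

\section{The Groups}

We now drop all assumptions on $(A,X)$. Each simple factor gives a subaxet which is a symmetric space, and we show that this space has rank one.

\begin{prop}\label{rank}
Let $\bt=\hf$ and $a\in X$. Let $\fl$ be a $\tau_a$-invariant semisimple subalgebra of $\fg$ which has no proper non-zero $\tau_a$-invariant ideal, and suppose that $\fl\cap\fp\neq0$. Then a Cartan subspace $\fa$ of $\fl\cap\fp$ has dimension one.
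\end{prop}
\begin{proof}
Take a generic $D\in\fa$. As $Da\neq0$, there is a weight $\chi\neq0$ with $a^\chi\neq0$. Let $K$ be the connected subgroup with Lie algebra $\fl\cap\fk$, and let $k\in K$ normalise $\fa$. Then $k$ fixes $a$, so $ka^\chi=a^{k\chi}$. We claim that $k\chi=\pm\chi$.

If $g_1\neq0$, then $D^3a\in\C Da$ by Proposition \ref{line}. So $\pm\chi$ are the only non-zero weights in $a$, and the claim holds. If $g_1=0$, then $\al=2$ by the same proposition, since $D^5a\neq0$. By Proposition \ref{rigid}, $k$ fixes $f_\chi$. The non-zero weights in $f_\chi$ are $\pm\chi$ by \eqref{f}, and the claim holds again.

Thus $\ker\chi$ is invariant under the normaliser of $\fa$ in $K$. By L3, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
By Lemma \ref{der}, we may assume that $\bt=\hf$. Let $\fl_0$ be a simple ideal of $\fg$ modulo its soluble radical. The group $G$ does not fix $\fl_0$ pointwise, so for some $a\in X$ neither does $\tau_a$. By L1, we can identify $\fl_0$ with an ideal in the Lie algebra of a $\tau_a$-invariant reductive subgroup of $H$. Then $\fl=\fl_0+\tau_a\fl_0\tau_a$ satisfies the hypotheses of Proposition \ref{rank}. By L3, $\fl_0$ is of classical type or of type $F_4$.

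Conversely, let $A$ be a simple Jordan algebra of Hermitian matrices of degree $n\geq3$, and let $X$ be its set of primitive idempotents. This is an algebra of Monster type $(\al,\hf)$ for every $\al$. Its derivation algebra is $\mathfrak{so}_n$, $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$ or, for the Albert algebra, $\mathfrak{f}_4$ \cite{J}. Every simple Lie algebra of classical type or of type $F_4$ arises in this way. The set $X$ is connected, infinite and invariant under all automorphisms. So $\fg$ is an ideal of the derivation algebra, and it is non-zero by Lemma \ref{orbit}. Hence $\fg$ is the whole derivation algebra whenever the latter is simple.
\end{proof}

\end{document}
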